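\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\val}{\mathsf{val}}
\newcommand{\cp}{\mathsf{cp}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof of the Inapproximability of Vector Bin Packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sandeep (FOCS 2021) proved that for every large constant $d$, it is NP-hard to approximate $d$-dimensional Vector Bin Packing asymptotically within a factor of $\Omega(\log d)$. We prove this theorem in about two pages, directly from the standard hardness of Label Cover. The bins in our instances are the cliques of a bounded-degree graph, and the analysis needs only the inequalities of Markov and Hoeffding. We also give short, independent reductions for the other two problems in Sandeep's paper.
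\begin{enumerate}
\item Vector Scheduling is NP-hard to approximate within $(\log d)^{1-\delta}$ for every $\delta>0$. It is hard within the optimal factor $\Omega(\log d/\log\log d)$ unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{O(\log\log n)})$. Both statements strengthen Sandeep's.
\item Vector Bin Covering is NP-hard to approximate within $\Omega(\log d/\log\log d)$, which recovers Sandeep's bound.
\end{enumerate}
\end{abstract}

\section{Introduction}

A job that consumes $d$ resources can be described by a vector in $[0,1]^d$. Three basic problems ask for a good partition of a list of such vectors. Vector Bin Packing asks for few parts, none of which exceeds unit capacity in any resource. Vector Scheduling fixes the number of parts and asks for a small maximum load. Vector Bin Covering asks for many parts, each of which holds at least one unit of every resource.

For fixed $d$, Vector Bin Packing has algorithms with asymptotic ratio $\ln d+O(1)$~\cite{CK04,BCS09,BEK16,KMS23}. For a long time, the only lower bound was the absence of an asymptotic approximation scheme for $d=2$~\cite{Woe97,Ray24}. When $d$ is part of the input, Vector Scheduling can be approximated within $O(\log d/\log\log d)$~\cite{HS19,IKKP19}, and Vector Bin Covering within $O(\log d)$~\cite{AAC98}. Sandeep~\cite{San21} showed that the first of these three ratios is optimal up to a constant factor, and that the other two are nearly optimal.

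\subsection{Our Results}

\subsubsection{Vector Bin Packing}

Our main contribution is a simpler proof of Sandeep's theorem on Vector Bin Packing.

\begin{theorem}[{\cite[Theorem 1.1]{San21}}]\label{thm:vbp}
There are constants $c>0$ and $d_0$ with the following property. If $\mathsf P\ne\mathsf{NP}$, then for each fixed $d\ge d_0$, every polynomial time algorithm for $d$-dimensional Vector Bin Packing has asymptotic ratio greater than $c\log d$.
\end{theorem}

The original proof has two substantial parts. The first adapts the reduction of Kumar, Arya, and Ramesh~\cite{KAR00}, with its specially structured partition system, to obtain bounded set cover instances in which two sets share at most one element. The second represents such a set system exactly by vectors. It decomposes the system into ``sunflower-bouquets'' and combines three embeddings for each of them.

We need neither intersections of size one nor an exact representation of the set system. Our vectors test only \emph{pairs} of elements, asking whether they lie in a common set. The feasible bins are then the cliques of a graph, and the embedding takes a few lines. The price is that there are spurious cliques, which are contained in no single set.

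To control them, we take the set cover gadget of Lund and Yannakakis~\cite{LY94} and cut each set at random into $q$ pieces. A piece occupies a $\Theta(1/q)$ fraction of the gadget, whereas two pieces overlap in an $O(1/q^2)$ fraction. This forces every spurious clique to be much smaller than a piece. In a NO instance, $r$ times the intended number of pieces still miss a $2^{-O(r)}$ fraction of the elements. For $q=2^{5r}$, the spurious cliques are too small to cover what is missed. We obtain a gap of $r$ in dimension $q^{O(1)}=2^{O(r)}$.

\subsubsection{Vector Scheduling}

\begin{theorem}\label{thm:vs}
Consider Vector Scheduling with $d$ as part of the input.
\begin{enumerate}
\item[(a)] There is a constant $c>0$ such that no polynomial time algorithm has ratio at most $c\log d/\log\log d$, unless $\mathsf{NP}\subseteq\mathsf{DTIME}(n^{O(\log\log n)})$.
\item[(b)] For every constant $\delta\in(0,1)$, it is NP-hard to achieve ratio $(\log d)^{1-\delta}$.
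\end{enumerate}
\end{theorem}

Part (a) matches the algorithms of~\cite{HS19,IKKP19}. Part (b) implies all three scheduling theorems of~\cite{San21}, where the factor $(\log d)^{1-\delta}$ needed the assumption $\mathsf{NP}\nsubseteq\mathsf{ZPTIME}(n^{(\log n)^{O(1)}})$. As in~\cite{CK04,San21}, coordinates correspond to cliques of a conflict graph. Our graph is built from the lines of an affine plane. This replaces the chromatic number hardness, graph products, and topological lemma used in~\cite{San21}.

\subsubsection{Vector Bin Covering}

\begin{theorem}[{\cite[Theorem 1.5]{San21}}]\label{thm:vbc}
With $d$ as part of the input, it is NP-hard to achieve ratio $c\log d/\log\log d$ for Vector Bin Covering, for some constant $c>0$.
\end{theorem}

Here we keep Sandeep's plan, which uses long codes and decodes a coordinate that fixes the value of a function (see also~\cite{BG16}). We enlarge the constraints by a constant factor. The decoding then becomes immediate, and the non-colorability lemma from~\cite{ABP20} is no longer needed.

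\subsection{Related Work}

\noindent\textbf{Threshold dimension.}
Chv\'atal and Hammer~\cite{CH77} studied how many linear inequalities are needed to describe the independent sets of a graph, or equivalently the cliques of its complement. Francis, Majumder, and Mathew~\cite{FMM22} showed that $O(\Delta\log^{2+o(1)}\Delta)$ inequalities suffice for the cliques of a graph of maximum degree $\Delta$. So the dimension bound in our Lemma~\ref{lem:embed} is not new, and we include it for its short algorithmic proof. That proof combines distance-two coloring, as in~\cite{CFS08}, with the complementary weights $\alpha$ and $1-\alpha$. Both devices appear in~\cite{San21}.

\smallskip\noindent\textbf{Set cover.}
Our gadget and its decoding by lists come from~\cite{LY94}. Using many sets for each label is an idea of~\cite{KAR00}, and keeping the gadget of constant size is due to Trevisan~\cite{Tre01}. Copying and random sampling were used to remove overlaps from covering instances in~\cite{GL17,GS20}. What we add is the passage through clique partition, where small overlaps suffice and a plain random sample provides them.

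\smallskip\noindent\textbf{Domatic number.}
Domatic partition is a special case of Vector Bin Covering. The work of Feige, Halld\'orsson, Kortsarz, and Srinivasan~\cite{FHKS02} therefore gives a hardness factor of $(1-\delta)\ln d$ for that problem, assuming $\mathsf{NP}\nsubseteq\mathsf{DTIME}(n^{O(\log\log n)})$.

\subsection{Organization}

Section~\ref{sec:prelims} states the problems and the Label Cover theorems. Section~\ref{sec:vbp} contains the entire proof of Theorem~\ref{thm:vbp}. Sections~\ref{sec:vs} and~\ref{sec:vbc} prove Theorems~\ref{thm:vs} and~\ref{thm:vbc}, and the three sections can be read independently. Section~\ref{sec:conclusion} lists two questions.

\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Notations.}
We write $[n]=\{1,\dots,n\}$, and $\log$ has base $2$. For a graph $H$, let $\cp(H)$ be the least number of cliques that partition, or equivalently cover, its vertices. We use Hoeffding's inequality~\cite{Hoe63} in the following form. The frequency of an event in $M$ independent trials differs from its probability by more than $\eta$ with probability at most $2\exp(-2M\eta^2)$.

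\smallskip\noindent\textbf{Problem Statements.}
Each problem asks for a partition of a list of rational vectors in $[0,1]^d$. The \emph{load} of a part is the sum of its vectors.
\begin{enumerate}
\item \emph{Vector Bin Packing:} minimize the number of parts (bins), with all coordinates of all loads at most $1$.
\item \emph{Vector Scheduling:} given the number of parts (machines), minimize the largest coordinate of a load (the makespan).
\item \emph{Vector Bin Covering:} maximize the number of parts, with all coordinates of all loads at least $1$.
\end{enumerate}

\noindent\textbf{Asymptotic Approximation.}
The asymptotic ratio of a packing algorithm $\mathcal A$ is
\[
\limsup_{m\to\infty}\ \sup\{\mathcal A(I)/m:\OPT(I)=m\}.
\]

\noindent\textbf{Label Cover.}
An instance $G$ consists of a bipartite graph $(V=L\cup R,E)$ without isolated vertices, disjoint alphabets $\Sigma_L$ and $\Sigma_R$, and a map $\pi_e:\Sigma_L\to\Sigma_R$ for each edge $e$. Parallel edges are allowed. We write edges as $e=(u,v)$ with $u\in L$ and $v\in R$, and we put
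\[
\Sigma=\Sigma_L\cup\Sigma_R,\qquad k=|\Sigma|.
\]
A labeling $\sigma$ maps $L$ to $\Sigma_L$ and $R$ to $\Sigma_R$. It satisfies $e=(u,v)$ if $\pi_e(\sigma(u))=\sigma(v)$. The largest fraction of edges satisfied by a labeling is $\val(G)$. A deterministic reduction from 3-SAT has \emph{soundness} $\epsilon$ if satisfiable formulas give $\val(G)=1$ and unsatisfiable ones give $\val(G)\le\epsilon$. Below, $n$ is the size of the formula.

\begin{theorem}[PCP theorem and parallel repetition~\cite{AS98,ALM98,Raz98}; see~\cite{Fei98}]\label{thm:lc}
For every $\epsilon=\epsilon(n)\in(0,1/2]$, there is a reduction with soundness $\epsilon$ that runs in time $n^{O(\log(1/\epsilon))}$. Its graph is biregular, and $k$ and both degrees are at most $(1/\epsilon)^{O(1)}$.
\end{theorem}

We may assume in this theorem that \emph{all vertices have the same degree} $D\le(1/\epsilon)^{O(1)}$. Indeed, replace each vertex $w$ by $\deg(w)$ copies, and each edge by all edges between the copies of its ends, with the same map. Every degree becomes the product of the two old degrees. The value does not decrease, since copies can inherit labels. It does not increase, since each old vertex can take the label of a random copy.

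The next theorem is used only for Theorem~\ref{thm:vs}(b).

\begin{theorem}[\cite{MR10,DS14}]\label{thm:mr}
For every constant $\gamma>0$ and every $\epsilon=\epsilon(n)\in[(\log n)^{-1/\gamma},1/2]$, there is a polynomial time reduction with soundness $\epsilon$ in which $\log k=O(\epsilon^{-\gamma})$ and the degrees in $R$ are at most $(1/\epsilon)^{O(1)}$. The implied constants depend on $\gamma$.
\end{theorem}

To obtain this form, start with the instance of~\cite{MR10} of soundness $\rho=\epsilon^{4/t}/4$, in which $\log k$ and the degrees are $(1/\rho)^{O(1)}$. Repeat it $t$ times in parallel, for a large constant $t=t(\gamma)$. By~\cite{DS14}, the soundness becomes $(4\rho)^{t/4}=\epsilon$.

\section{Vector Bin Packing}\label{sec:vbp}

We first express clique partition in bounded-degree graphs as Vector Bin Packing. We then show that this clique partition problem is hard to approximate.

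\subsection{Cliques as Bins}

\begin{lemma}\label{lem:embed}
Given a graph $H$ on $[N]$ with maximum degree at most $\Delta$, one can compute in polynomial time vectors $f(1),\dots,f(N)\in[0,1]^{(\Delta^2+1)^2}$ such that a set of vertices is a clique if and only if its vectors fit in one bin.
\end{lemma}

\begin{proof}
Greedily color $H$ with $\Delta^2+1$ colors so that vertices at distance one or two get different colors. For colors $i\ne j$, each component of the subgraph induced by these two colors is a single vertex or a single edge. Give each such component $C$ the number $\alpha_C=(\min C)/N$.

There is one coordinate for each ordered pair of colors. In coordinate $(i,i)$, vertices of color $i$ have weight $1$. In coordinate $(i,j)$ with $i\ne j$, a vertex in the component $C$ has weight $\alpha_C$ if its color is $i$, and $1-\alpha_C$ if its color is $j$. All other weights are $0$.

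A clique has at most one vertex of each color, and its vertices of colors $i$ and $j$ lie in one component. So its load is at most $1$ in every coordinate. Conversely, let $y,z$ be distinct and nonadjacent, with colors $i,j$. If $i=j$, they overload coordinate $(i,i)$. Otherwise they lie in different components $C\ni y$ and $C'\ni z$, and by symmetry we may assume $\alpha_C>\alpha_{C'}$. Their load in coordinate $(i,j)$ is $\alpha_C+1-\alpha_{C'}>1$.
\end{proof}

\subsection{Hardness of Vector Bin Packing}

\begin{lemma}\label{lem:clique}
Fix a sufficiently large integer $r$. Given a graph $H$ of maximum degree less than $2^{35r}$ and an integer $m$, it is NP-hard to distinguish $\cp(H)\le m$ from $\cp(H)>rm$.
\end{lemma}

We prove the lemma in Section~\ref{sec:clique}, after deducing the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:vbp}]
Let $r=\lfloor(\log d)/140\rfloor$ and $c=1/141$, so that $r>c\log d$ for large $d$. Apply Lemma~\ref{lem:embed} to the graph $H$ of Lemma~\ref{lem:clique}. The dimension is at most $2^{140r}\le d$, and we pad it to $d$ with zeros. The resulting instance has $\OPT=\cp(H)$.

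An algorithm of asymptotic ratio at most $c\log d$ uses at most $r\cdot\OPT$ bins whenever $\OPT$ exceeds some constant $m_0$. Cliques of $H$ have at most $2^{35r}$ vertices, so $\OPT>m_0$ unless $H$ has constant size, in which case we compute $\cp(H)$ directly. Otherwise the algorithm uses at most $rm$ bins if $\cp(H)\le m$, and more than $rm$ bins if $\cp(H)>rm$. Hence $\mathsf P=\mathsf{NP}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:clique}}\label{sec:clique}

Take a $D$-regular Label Cover instance $G$ from Theorem~\ref{thm:lc} with soundness $\epsilon$, where
\[
\epsilon=\frac1{16r^2},\qquad q=2^{5r},\qquad M=q^6,\qquad m=q|V|.
\]
Both $k$ and $D$ are $r^{O(1)}$, so $k\le q$ and $2D\le q$ for large $r$. Note that $|E|=D|V|/2$.

\smallskip\noindent\textbf{Gadget.}
Let $\Omega$ be the set of pairs $\omega=(x,Y)$ with $x\in[q]^\Sigma$ and $Y\subseteq\Sigma_R$, with the uniform distribution. For a map $\pi:\Sigma_L\to\Sigma_R$, define
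\[
\tau_\pi(x,Y)=\{(a,x_a):a\in\Sigma_L,\ \pi(a)\in Y\}\ \cup\ \{(b,x_b):b\in\Sigma_R,\ b\notin Y\}.
\]
The set $Y$ decides which labels cover the point $\omega$, as in~\cite{LY94}. The word $x$ decides which of the $q$ pieces of each such label does so.

The space $\Omega$ is too large, so we replace it by a sample. A \emph{test} is an event of the form $\tau_\pi(\omega)\supseteq P$ or $\tau_\pi(\omega)\cap P=\emptyset$, for some $\pi$ and some $P\subseteq\Sigma\times[q]$. We fix $\omega_1,\dots,\omega_M\in\Omega$ such that
\begin{equation}\label{eq:sample}
\text{the frequency of each test among $\omega_1,\dots,\omega_M$ is within $q^{-2}$ of its probability.}
\end{equation}
Such a sample exists. There are at most $2k^k2^{kq}\le2\cdot4^{q^2}$ tests. By Hoeffding's inequality, a random sample fails on a given test with probability at most $2\exp(-2q^2)$, and the product of these two bounds is less than $1$. Since $r$ is fixed, exhaustive search finds the sample in constant time.

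\smallskip\noindent\textbf{Reduction.}
The vertices of $H$, called \emph{items}, are the pairs $(e,i)\in E\times[M]$. Let $e=(u,v)$. For each $(a,j)\in\tau_{\pi_e}(\omega_i)$, the item $(e,i)$ carries the \emph{tag} $(u,a,j)$ if $a\in\Sigma_L$, and the tag $(v,a,j)$ if $a\in\Sigma_R$. Two items are adjacent if they share a tag.

An item has at most one tag for each label, so it has at most $k$ tags. Adjacent items belong to edges of $G$ with a common end. Hence all degrees in $H$ are less than $2DM\le q^7=2^{35r}$.

\smallskip\noindent\textbf{Completeness.}
Let $\sigma$ satisfy all edges, and consider an item $(e,i)$ with $e=(u,v)$ and $\omega_i=(x,Y)$. It carries $(u,\sigma(u),x_{\sigma(u)})$ if $\sigma(v)\in Y$, and $(v,\sigma(v),x_{\sigma(v)})$ otherwise. So every item carries one of the $m$ tags $(w,\sigma(w),j)$ with $w\in V$ and $j\in[q]$. The items carrying a given tag form a clique, and thus $\cp(H)\le m$.

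\smallskip\noindent\textbf{Soundness.}
Call a clique \emph{spurious} if no tag is common to all its items. A standard argument for intersecting families shows that such cliques are small.

\begin{claim}\label{clm:spurious}
A spurious clique $K$ has at most $2k^2DM/q^2$ items.
\end{claim}

\begin{proof}
Suppose that $(e,i)$ carries two given distinct tags $(w,a,j)$ and $(w',a',j')$. Then $a\ne a'$, the edge $e$ is one of the $D$ edges at $w$, and $\tau_{\pi_e}(\omega_i)\supseteq\{(a,j),(a',j')\}$. This test has probability at most $q^{-2}$. By~\eqref{eq:sample}, at most $2DM/q^2$ items carry both tags.

We may assume $|K|\ge2$. Fix $z\in K$, and for each tag $t$ of $z$ choose an item $z_t\in K$ that lacks $t$. Every item of $K$ carries some tag $t$ of $z$. It also carries some tag $t'$ of $z_t$, and necessarily $t'\ne t$. There are at most $k^2$ such pairs $(t,t')$.
\end{proof}

Suppose that $\val(G)\le\epsilon$, and yet $H$ has a partition into at most $rm$ cliques. Choose one common tag from each clique of the partition that is not spurious. Let $T$ be the set of chosen tags, so that $|T|\le rq|V|$. Let $\mu$ be the fraction of items that carry no tag of $T$. These items all lie in spurious cliques of the partition, so
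\begin{equation}\label{eq:upper}
\mu\ \le\ \frac{rq|V|\cdot2k^2DM/q^2}{|E|M}\ =\ \frac{4rk^2}{q}.
\end{equation}

We now bound $\mu$ from below. For $x\in[q]^\Sigma$, give each $w\in V$ the list of labels
\[
\Lambda_x(w)=\{a:(w,a,x_a)\in T\}.
\]
Call an edge $e=(u,v)$ \emph{short} for $x$ if $|\Lambda_x(u)|+|\Lambda_x(v)|\le4r$, and \emph{consistent} for $x$ if $\pi_e(\Lambda_x(u))$ meets $\Lambda_x(v)$. Choose $e$, $x$, and $Y$ independently and uniformly.
\begin{enumerate}
\item \emph{The edge is short with probability at least $1/2$.} Each tag of $T$ contributes a list entry with probability $1/q$. By regularity, $|\Lambda_x(u)|+|\Lambda_x(v)|$ has expectation $2|T|/(q|V|)\le2r$. Apply Markov's inequality.

\item \emph{The edge is short and consistent with probability at most $1/4$.} Fix $x$, and give each vertex a random label from its list, or any label if its list is empty. A short consistent edge is satisfied with probability at least $1/(|\Lambda_x(u)||\Lambda_x(v)|)\ge1/(4r^2)$. So such edges form at most a $4r^2\epsilon=1/4$ fraction of $E$.

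\item \emph{Given $e$ and $x$ with $e$ short and not consistent, the set $Y$ contains $\Lambda_x(v)$ and avoids $\pi_e(\Lambda_x(u))$ with probability at least $2^{-4r}$.} Indeed, these two sets are disjoint and have at most $4r$ elements in total.
\end{enumerate}
Let $P_e=\{(a,j):(u,a,j)\in T\text{ or }(v,a,j)\in T\}$. The event in the third step says exactly that $\tau_{\pi_e}(x,Y)\cap P_e=\emptyset$. Averaged over $e$, this test therefore has probability at least $2^{-4r}/4$. The item $(e,i)$ carries no tag of $T$ exactly when $\omega_i$ passes this test. Applying~\eqref{eq:sample} to each edge, we get
\begin{equation}\label{eq:lower}
\mu\ \ge\ \frac{2^{-4r}}4-\frac1{q^2}.
\end{equation}
Multiplying~\eqref{eq:upper} and~\eqref{eq:lower} by $q=2^{5r}$ gives $2^r/4\le4rk^2+1$. Since $k=r^{O(1)}$, this is false for large $r$. Hence $\cp(H)>rm$, which proves Lemma~\ref{lem:clique}.\qed

\section{Vector Scheduling}\label{sec:vs}

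\subsection{Hardness of Vector Scheduling}

\begin{lemma}\label{lem:vs}
Let $s\ge2$ be an integer, and let $G$ be a Label Cover instance whose degrees in $R$ are at most $D$. In time $|G|^{O(1)}(Dsk)^{O(s)}$, one can construct a Vector Scheduling instance of dimension at most $|R|(Dsk)^{O(s)}$ with the following properties.
\begin{enumerate}
\item (Completeness.) If $\val(G)=1$, some schedule has makespan $1$.
\item (Soundness.) If $\val(G)<1/(2s^2)$, every schedule has makespan at least $s$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:vs}]
In both parts we apply Lemma~\ref{lem:vs} to instances of soundness $\epsilon=1/(3s^2)$.

For (a), take $s=\lceil\log n\rceil$ and use Theorem~\ref{thm:lc}. Then $k$ and $D$ are $s^{O(1)}$, and the running time and dimension are $2^{O(s\log s)}=n^{O(\log\log n)}$. After padding with zeros we have $\log d=\Theta(s\log s)$, so the gap is $s=\Theta(\log d/\log\log d)$.

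For (b), take $\gamma=\delta/4$ and $s=\lceil(\log n)^{1/(1+2\gamma)}\rceil$, and use Theorem~\ref{thm:mr}. Now $s\log(Dsk)=O(s^{1+2\gamma})=O(\log n)$, so the running time and dimension are polynomial in $n$. Since $1/(1+2\gamma)>1-\delta$, the gap $s$ exceeds $(\log d)^{1-\delta}$ for large $n$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:vs}}

\noindent\textbf{Reduction.}
Let $h=s^2k^2$, choose a prime $q\in[2skh,4skh]$, and regard $\Sigma_L$ as a subset of $\mathbb F_q$. A \emph{line} is one of the $q^2$ affine functions $\ell:\mathbb F_q\to\mathbb F_q$. Two lines are \emph{disjoint} if they differ at every $a\in\Sigma_L$. The machines are the elements of $\mathbb F_q$, and the jobs are the pairs $(u,\ell)$ with $u\in L$ and $\ell$ a line. Distinct jobs $(u,\ell)$ and $(u',\ell')$ \emph{conflict} if
\begin{enumerate}
\item[(i)] $u=u'$ and the lines are disjoint, or
\item[(ii)] there are edges $e=(u,v)$ and $e'=(u',v)$ such that $\ell(a)\ne\ell'(a')$ whenever $\pi_e(a)=\pi_{e'}(a')$.
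\end{enumerate}
For each $v\in R$ and each set of $s$ pairwise conflicting jobs at neighbors of $v$, create a coordinate. These $s$ jobs have weight $1$ in it, and all others have weight $0$. The dimension is at most $|R|(Dq^2)^s$, and enumerating these sets takes the stated time.

\smallskip\noindent\textbf{Completeness.}
If $\sigma$ satisfies all edges, put $(u,\ell)$ on machine $\ell(\sigma(u))$. Conflicting jobs go to different machines, so the makespan is $1$.

\smallskip\noindent\textbf{Soundness.}
Take a schedule of makespan less than $s$. Let $F(u,z)$ be the set of lines $\ell$ such that $(u,\ell)$ is on machine $z$. By (i), this set does not contain $s$ pairwise disjoint lines. In particular it has fewer than $s$ lines of each slope, so $|F(u,z)|<sq$.

Call $F(u,z)$ \emph{large} if it has at least $q/2$ lines. For each $u$, the large sets hold at least $q^2/2$ lines in total, so at least a $1/(2s)$ fraction of the machines give large sets. By averaging, we can fix a machine $z$ such that $U=\{u:F(u,z)\text{ is large}\}$ is incident with at least $|E|/(2s)$ edges.

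For $u\in U$, take a maximal family of pairwise disjoint lines in $F(u,z)$. Its lines contain fewer than $sk$ points of $\Sigma_L\times\mathbb F_q$, and every line of $F(u,z)$ passes through one of these points. So there is a set $F_u\subseteq F(u,z)$ of at least $q/(2sk)\ge h$ lines through a common point $(a_u,j_u)$. The lines of $F_u$ take distinct values at each $a\ne a_u$.

We claim that for each $v\in R$, the labels $\pi_e(a_u)$, over edges $e=(u,v)$ with $u\in U$, take fewer than $s$ values. Suppose instead that the edges $e_i=(u_i,v)$, $i\in[s]$, give distinct values. Choose lines $\ell_i\in F_{u_i}$ independently and uniformly, and fix $i\ne i'$. The jobs $(u_i,\ell_i)$ and $(u_{i'},\ell_{i'})$ coincide with probability at most $1/h$. If $\pi_{e_i}(a)=\pi_{e_{i'}}(a')$, then $a\ne a_{u_i}$ or $a'\ne a_{u_{i'}}$, so $\ell_i(a)=\ell_{i'}(a')$ also has probability at most $1/h$. Since
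\[
\binom s2\frac{1+|\Sigma_L|^2}{h}<1,
\]
some choice gives $s$ distinct jobs that pairwise conflict by (ii). They are all on machine $z$, which contradicts the bound on the makespan.

Label each $u\in U$ by $a_u$, each neighbor $v$ of $U$ by its most frequent value $\pi_e(a_u)$, and the other vertices arbitrarily. This satisfies at least a $1/s$ fraction of the edges incident with $U$. Hence $\val(G)\ge1/(2s^2)$.\qed

\section{Vector Bin Covering}\label{sec:vbc}

We prove Theorem~\ref{thm:vbc}. Take $G$ from Theorem~\ref{thm:lc} with $\epsilon=1/2$, so that $k$ is a constant, and let $s=\lceil\log n/\log\log n\rceil$.

\smallskip\noindent\textbf{Reduction.}
There is one vector for each pair $(w,x)\in V\times[s]^\Sigma$. Define the \emph{slice} $S(w,a,j)=\{(w,x):x_a=j\}$. The \emph{blocks} of an edge $e=(u,v)$ are the sets
\[
B(e,a,j)=S(u,a,j)\cup S(v,\pi_e(a),j),\qquad a\in\Sigma_L,\ j\in[s].
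\]
For each edge and each way of choosing one vector from each of its blocks, create a coordinate. The chosen vectors have weight $1$ in it, and all others have weight $0$. There are at most $|E|(2s^k)^{ks}=n^{O(1)}$ coordinates. So the reduction takes polynomial time, and $s=\Omega(\log d/\log\log d)$.

A set of vectors covers a bin if and only if it contains a whole block of every edge. Indeed, a whole block of $e$ meets every choice made for $e$. If the set contains no block of $e$, then some choice for $e$ avoids the set altogether.

\smallskip\noindent\textbf{Completeness.}
Let $\sigma$ satisfy all edges. For $j\in[s]$, the part $\{(w,x):x_{\sigma(w)}=j\}$ contains the block $B(e,\sigma(u),j)$ of every edge $e=(u,v)$. So $s$ bins can be covered.

\smallskip\noindent\textbf{Soundness.}
Suppose that two disjoint sets $A$ and $A'$ each cover a bin. For each $w\in V$, the set $A'$ contains a block of an edge at $w$. This block includes a slice $S(w,\sigma(w),j_w)$, which defines a labeling $\sigma$. For each edge $e=(u,v)$, the set $A$ contains some block $B(e,a,j)$. Two slices at the same vertex intersect if their labels differ. Since $A$ and $A'$ are disjoint, we get $a=\sigma(u)$ and $\pi_e(a)=\sigma(v)$, so $\sigma$ satisfies all edges. Thus the optimum is at most $1$ whenever $\val(G)<1$.\qed

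\section{Conclusion}\label{sec:conclusion}

Our reductions leave two questions open.
\begin{enumerate}
\item What is the best constant in Theorem~\ref{thm:vbp}? We did not optimize $c=1/141$. The known algorithms leave room for a hardness factor of $(1-o(1))\ln d$.
\item Does Theorem~\ref{thm:vs}(a) hold assuming only $\mathsf P\ne\mathsf{NP}$? By Lemma~\ref{lem:vs} with $s=\lceil\log n/\log\log n\rceil$, it would suffice to have a polynomial time reduction to Label Cover with soundness $(\log n)^{-2}$ in which $k$ and the degrees in $R$ are $(\log n)^{O(1)}$.
\end{enumerate}

\end{document}
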